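# Relative $K_0$, complementary minors and Snaith's annihilator relations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $G$ be a finite abelian group and $l$ a prime. Snaith showed that the class in $K_0(\mathbf Z_l[G],\mathbf Q_l)$ of a perfect complex with two adjacent finite homology groups relates their annihilators and Fitting ideals. We prove his theorem in full by applying one block-matrix identity twice. A third application derives his Stickelberger relations for real cyclotomic fields from classical Iwasawa theory.

## 1 Introduction

**1.1** Throughout, $l$ is a prime, $G$ is a finite abelian group, $R=\mathbf Z_l[G]$ and $Q=\mathbf Q_l[G]$. A perfect complex $F_*$ of $R$-modules with finite homology has a determinant
$$\det(X)\in Q^*/R^*\cong K_0(R,\mathbf Q_l).$$
When only $H_0$ and $H_1$ are non-zero, the main theorem of Snaith ([20] Theorem 2.4) uses $\det(X)$ to turn annihilators of either group into annihilators of the other. If the Sylow $l$-subgroup of $G$ is cyclic, it produces elements of the Fitting ideals. We restate this as Theorem 2.4 below.

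Our proof shortens $F_*$ to a pair of matrices $\alpha,\beta$ with $\beta\alpha=0$. One matrix multiplication shows that each maximal minor of $\alpha$ is $\pm\det(X)$ times the complementary minor of $\beta$. This says that
$$\mathrm{Fit}(H_1^\vee)=\det(X)\cdot \mathrm{Fit}(H_0),\tag{1.1.1}$$
where $\vee$ denotes Pontrjagin duality. The same multiplication, for an explicit pair of matrices, removes the dual in the cyclic case.

**1.2** The principal application in [20] concerns the conjecture of Coates and Sinnott [5]. Let $l$ be odd, let $m\geq1$ be prime to $l$ and let $s\geq0$. Put
$$L=\mathbf Q(\mu_{ml^{s+1}})^+,\qquad G=G(L/\mathbf Q).$$
Write $L_S(z,\chi)$ for the Dirichlet L-function without its Euler factors at the primes dividing $ml$. For an even integer $n\geq2$ define $\Theta\in Q^*$ by
$$\chi(\Theta)=L_S(1-n,\chi^{-1})$$
for all characters $\chi$ of $G$. These values are non-zero because $\chi$ and $n$ are even. The Euler factors have to be omitted, as Remark 3.5 shows.

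**Theorem 1.3** *In the situation of §1.2 set $H^i=H^i_{\text{ét}}(\mathrm{Spec}(\mathcal O_L[1/ml]);\mathbf Q_l/\mathbf Z_l(n))$. If $H^1$ is generated over $R$ by $m_0$ elements then*
$$\{t^{m_0}\mid t\in\mathrm{ann}(H^1)\}\ \subseteq\ \Theta\cdot\mathrm{ann}(H^0)\ =\ \mathrm{Fit}(H^1)\ \subseteq\ \mathrm{ann}(H^1).$$

With $n=1-r$ this contains both parts of ([20] Theorem 1.6), the second without its condition on $m$.

**Remark 1.4** (i) Only the proofs are offered as new. Formula (1.1.1) is in substance the four-term lemma of Burns and Greither ([3] Lemma 5), which goes back to Cornacchia and Greither [6]; see also Nickel's account [18]. For the equality in Theorem 1.3 and its generalisations see [14], [3], [17], [12], [13] and [4].

(ii) The shortest earlier route to Theorem 2.4 known to me has four steps. One replaces the complex by an exact sequence $0\to H_1\to P\to P'\to H_0\to0$ with $P,P'$ finite of projective dimension at most one. One expresses $\det(X)$ through $\mathrm{Fit}(P)$ and $\mathrm{Fit}(P')$. (Recent instances of these two steps are [4] Lemma 4.5 and [7] §4.) One then proves the four-term lemma. Finally, for part (ii), one needs a separate duality theorem of Mazur and Wiles ([15] Appendix, Proposition 1), which [20] also quotes. Here no modules $P,P'$ are constructed, and Lemma 2.6 takes the place of the four-term lemma and also proves the duality theorem.

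(iii) The proportionality of complementary minors is classical. It underlies Cayley's determinant of a complex ([10] Appendix A), the structure theorem of Buchsbaum and Eisenbud [1] and Fox's relation among the minors of an Alexander matrix [9]. Our point is that its most elementary case is all that is needed.

(iv) In [20] the cyclotomic theorem rests on the equivariant main conjecture and the descent lemma of [2]. We assume only the classical results listed in §3.1, where the Main Conjecture is taken one character at a time. The closest earlier treatment is that of Nguyen Quang Do [17]. The module $Y$ of §3.2 is the one used by Ritter and Weiss [19] (see also [16] §5.6). The use of $\mu=0$ to pass from characters to the group-ring is likewise borrowed, from [19] and [3]. With Lemma 2.6, descent amounts to applying a ring homomorphism to two matrices.

Theorem 2.4 is proved in §2, which is self-contained. Theorem 1.3 is proved in §3.

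## 2 $K_0(\mathbf Z_l[G],\mathbf Q_l)$ and complementary minors

**2.1** In this section $l$ is any prime. The group $K_0(R,\mathbf Q_l)$ is generated by triples $[P,\phi,P']$ consisting of two finitely generated projective $R$-modules and a $Q$-isomorphism $\phi:P\otimes\mathbf Q_l\to P'\otimes\mathbf Q_l$. Its identification with $Q^*/R^*$ takes a triple of free modules to $\det(\phi)$.

Since $R$ is a finite product of local rings, a finitely generated projective $R$-module of constant rank is free.

**2.2** Let $0\to F_k\to\cdots\to F_0\to0$ be a complex of finitely generated projective $R$-modules with differential $d$, boundaries $B_i=d(F_{i+1})$ and finite homology groups $H_i$. After tensoring with $\mathbf Q_l$ we may choose $Q$-linear sections $\eta_i:B_i\to F_{i+1}$ of $d$, and then $F_i=B_i\oplus\eta_{i-1}(B_{i-1})$. Let
$$X:\oplus_jF_{2j}\otimes\mathbf Q_l\xrightarrow{\ \cong\ }\oplus_jF_{2j+1}\otimes\mathbf Q_l$$
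be $\eta_{2j}$ on the first summand of $F_{2j}\otimes\mathbf Q_l$ and $d$ on the second.

The triple $[\oplus_jF_{2j},X,\oplus_jF_{2j+1}]$ is the usual class of $F_*$ in $K_0(R,\mathbf Q_l)$, which does not depend on the sections. Its image in $Q^*/R^*$ is written $\det(X)$. A direct summand $P\xrightarrow{1}P$ of $F_*$, which we call *trivial*, affects neither $\det(X)$ nor the homology.

**2.3** For a matrix $\phi$ over $R$ let $I_c(\phi)$ be the ideal generated by its $c\times c$ minors, with $I_0(\phi)=R$. The Fitting ideal of $M=\mathrm{coker}(\phi:R^e\to R^c)$ is $\mathrm{Fit}(M)=I_c(\phi)$; it depends only on $M$. If $M$ has $c$ generators and $tM=0$ then
$$t^c\in\mathrm{Fit}(M)\subseteq\mathrm{ann}(M).\tag{2.3.1}$$
Indeed, the columns of $t\cdot1_c$ may be included among the relations, and the inclusion is Cramer's rule.

We let $R$ act on $M^\vee=\mathrm{Hom}_{\mathbf Z_l}(M,\mathbf Q_l/\mathbf Z_l)$ and on $M^\dagger=\mathrm{Hom}_{\mathbf Z_l}(M,\mathbf Z_l)$ by $(r\varphi)(x)=\varphi(rx)$. Thus $\mathrm{ann}(M^\vee)=\mathrm{ann}(M)$. The contragredient action used in [20] differs by an automorphism of $R$, so it gives the same minimal number of generators.

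The pairing which sends $(x,y)$ to the coefficient of $1$ in $xy$ identifies $R^\dagger$ with $R$. Hence $\dagger$ preserves finitely generated projective modules and takes a matrix $\phi$ to its transpose $\phi^{tr}$.

**Theorem 2.4** (Snaith) *Let $F_*$ be as in §2.2, with $H_i=0$ for $i\geq2$. Let $m_0$ and $m_1$ be the minimal numbers of generators of the $R$-modules $H_0$ and $H_1^\vee$. Let $i\in\{0,1\}$ and $t_i\in\mathrm{ann}(H_i)$. Then:*

*(i) $\det(X)^{(-1)^i}\,t_i^{m_i}\in\mathrm{ann}(H_{1-i})$;*

*(ii) this element lies in $\mathrm{Fit}(H_{1-i})$ if the Sylow $l$-subgroup of $G$ is cyclic.*

The proof is completed in §2.8.

**2.5** *Reduction to two matrices*

For $i\geq2$ the sequence
$$0\to B_i\to F_i\to B_{i-1}\to0$$
is exact and its terms are $\mathbf Z_l$-free. If $B_i$ is projective then the surjection $F_i^\dagger\to B_i^\dagger$ splits. In that case the sequence splits and $B_{i-1}$ is projective too. Descending from $B_k=0$, we find that $F_*$ is the sum of trivial complexes and the complex of projectives $B_1\to F_1\to F_0$.

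Add trivial complexes to make first $F_0$ and then $B_1$ free. The middle term then has constant rank, because the homology is finite, so it is free as well. We may therefore assume that $F_*$ is
$$0\to R^a\xrightarrow{\ \alpha\ }R^{a+b}\xrightarrow{\ \beta\ }R^b\to0 .$$
Now $X$ is the square matrix $(\eta\ \ \alpha)$, where $\eta$ is a matrix over $Q$ with $\beta\eta=1$. Moreover
$$H_0=\mathrm{coker}(\beta),\qquad H_1^\vee\cong\mathrm{Ext}^1_{\mathbf Z_l}(H_1,\mathbf Z_l)\cong H^2(F_*^\dagger)=\mathrm{coker}(\alpha^{tr}),\tag{2.5.1}$$
by the universal coefficient theorem. The isomorphisms are natural, hence $R$-linear.

**Lemma 2.6** *Let $\alpha$ and $\beta$ be any matrices over $R$, of sizes $(a+b)\times a$ and $b\times(a+b)$, with $\beta\alpha=0$. Let $\eta$ be a matrix over $Q$ with $\beta\eta=1_b$. Then*
$$I_a(\alpha)=\det(\eta\ \ \alpha)\cdot I_b(\beta).$$

**Proof**

Choose a set $J$ of $a$ indices from $1,\dots,a+b$, and let $E$ consist of the corresponding rows of the identity matrix. Then
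$$\begin{pmatrix}\beta\\ E\end{pmatrix}\begin{pmatrix}\eta&\alpha\end{pmatrix}=\begin{pmatrix}1&0\\ E\eta&E\alpha\end{pmatrix}.$$
The determinant of the right side is the minor of $\alpha$ on the rows in $J$. The determinant of the first factor is, up to sign, the minor of $\beta$ on the columns outside $J$. Now let $J$ vary. □

**Proposition 2.7** (Mazur–Wiles) *If the Sylow $l$-subgroup of $G$ is cyclic then $\mathrm{Fit}(M^\vee)=\mathrm{Fit}(M)$ for every finite $R$-module $M$.*

**Proof**

Write $G=G'\times\langle g\rangle$ with $|G'|$ prime to $l$. The ring $O=\mathbf Z_l[G']$ is a product of discrete valuation rings, so there is an exact sequence of $O$-modules
$$0\to O^c\xrightarrow{\ D\ }O^c\to M\to0$$
with $D$ invertible over $Q$. Lift the action of $g$ on $M$ to a matrix $U$ over $O$. Then $UD=DV$ for some matrix $V$ over $O$. Applying $\dagger$ shows that $M^\vee$ is the cokernel of $D^{tr}$ on $O^c$, with $g$ acting through $V^{tr}$.

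To turn a presentation over $O$ into one over $R$, it suffices to add the relations which give the action of $g$ on the generators, since these reduce every $R$-combination of the generators to an $O$-combination. Hence, over $R$, we have $M=\mathrm{coker}(\beta)$ and $M^\vee=\mathrm{coker}(\alpha^{tr})$, where
$$\beta=\begin{pmatrix}D&g-U\end{pmatrix},\qquad\alpha=\begin{pmatrix}V-g\\ D\end{pmatrix}.$$
Here $\beta\alpha=DV-UD=0$. For $\eta=\begin{pmatrix}D^{-1}\\0\end{pmatrix}$ we have $\beta\eta=1$ and
$$\det(\eta\ \ \alpha)=\det\begin{pmatrix}D^{-1}&V-g\\0&D\end{pmatrix}=1 .$$
Apply Lemma 2.6. □

**2.8** *Proof of Theorem 2.4*

Lemma 2.6 and (2.5.1) give $\mathrm{Fit}(H_1^\vee)=\det(X)\,\mathrm{Fit}(H_0)$, which is (1.1.1). By (2.3.1), therefore,
$$\det(X)\,t_0^{m_0}\in\mathrm{Fit}(H_1^\vee)\subseteq\mathrm{ann}(H_1),\qquad \det(X)^{-1}t_1^{m_1}\in\mathrm{Fit}(H_0)\subseteq\mathrm{ann}(H_0).$$
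This proves (i). It also proves (ii) for $i=1$, for every $G$. For $i=0$, part (ii) follows from Proposition 2.7 with $M=H_1$. □

The applications in [20] pass through its Corollary 2.12, in which $H_1^\vee$ is cyclic. The Fitting ideal of a cyclic module is its annihilator, so (1.1.1) gives that corollary in the following sharper form.

**Corollary 2.9** *If $m_1\leq1$ in Theorem 2.4 then $\det(X)^{-1}\mathrm{ann}(H_1)=\mathrm{Fit}(H_0)$, with no condition on the Sylow $l$-subgroup.*

## 3 Real cyclotomic fields

**3.1** *Results from classical Iwasawa theory*

We return to the notation of §1.2. Let $\Pi$ be the Galois group of the maximal extension of $\mathbf Q$ unramified outside $ml\infty$, and let $\kappa:\Pi\to\mathbf Z_l^*$ be the cyclotomic character. Let $\Pi_\infty$ be the subgroup fixing $L_\infty=\mathbf Q(\mu_{ml^\infty})^+$. Then
$$\mathcal G=\Pi/\Pi_\infty=\Delta\times\Gamma,$$
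where $\Delta$ is finite and $\Gamma=G(L_\infty/\mathbf Q(\mu_{ml})^+)\cong\mathbf Z_l$. Even powers of $\kappa$ factor through $\mathcal G$. Choose a topological generator $\gamma$ of $\Gamma$ and put
$$T=\gamma-1,\qquad\Lambda=\mathbf Z_l[[\mathcal G]]=\mathbf Z_l[\Delta][[T]],\qquad\mathfrak X=H_1(\Pi_\infty,\mathbf Z_l).$$
A character $\chi$ of $\Delta$ induces a homomorphism $\chi:\Lambda\to\mathbf Z_l[\chi][[T]]$. We quote four results.

(a) We have $\mathrm{cd}_l\,\Pi\leq2$ and $H_2(\Pi_\infty,\mathbf Z_l)=0$. The latter is the weak Leopoldt theorem for the cyclotomic $\mathbf Z_l$-extension ([16] §8.3 and §10.3).

(b) (Kubota–Leopoldt, Iwasawa; [21] Chapters 7 and 12.) There is an $h\in\Lambda$ such that
$$(\psi\kappa^n)(h)=(\psi\kappa^n)(T)\cdot L_S(1-n,\psi)$$
for all even $n\geq2$ and all characters $\psi$ of $\mathcal G$ of finite order.

(c) (Ferrero–Washington [8]; see also [16] §11.3.) The module $\mathfrak X$ is finitely generated over $\mathbf Z_l$, and each power series $\chi(h)$ has a unit coefficient.

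(d) (Mazur–Wiles [15]; [22] Theorem 1.3.) Let $P_\chi$ be the characteristic polynomial of $T$ on the $\chi$-eigenspace of $\mathfrak X\otimes\overline{\mathbf Q}_l$. The distinguished polynomial of $\chi(h)$ is $P_\chi$ if $\chi=1$ and $TP_\chi$ otherwise.

Statements (c) and (d) are often given with ramification allowed only at $l$, and the two forms are equivalent. Allowing ramification at $q\mid m$ enlarges the Iwasawa module by a finitely generated $\mathbf Z_l$-module. The characters of $\mathcal G$ occurring in it are the $\rho$ unramified at $q$ with $\rho(\mathrm{Frob}_q)=q$, each occurring once ([16] §11.3; [11] §2.1). These are exactly the zeros of the Euler factor $1-q^{-1}\rho(\mathrm{Frob}_q)$. As a power series, that factor has simple zeros and a unit coefficient.

**3.2** *Two matrices over $\Lambda$*

Let $I$ be the augmentation ideal of $\mathbf Z_l[[\Pi]]$ and let $Y$ be its module of $\Pi_\infty$-coinvariants. The homology sequence of $0\to I\to\mathbf Z_l[[\Pi]]\to\mathbf Z_l\to0$ reads
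$$0\to\mathfrak X\to Y\to\Lambda\to\mathbf Z_l\to0.\tag{3.2.1}$$
By (c), $Y$ is finitely generated and has rank one over every local factor of $\Lambda$. By (a), $I$ has a resolution of length one by compact projective modules. This stays exact on taking coinvariants, because $H_1(\Pi_\infty,I)=H_2(\Pi_\infty,\mathbf Z_l)=0$. So $Y$ has projective dimension at most one.

Choose generators $y_0,\dots,y_a$ of $Y$ such that $y_0$ maps to $T\in\Lambda$. Their module of relations is projective of constant rank $a$, hence free, and we obtain
$$0\to\Lambda^a\xrightarrow{\ A\ }\Lambda^{a+1}\to Y\to0 .$$
Let $B=(T,b_1,\dots,b_a)$ be the row of images of the $y_j$ in $\Lambda$. Then $BA=0$.

For a discrete $\Lambda$-module $N$, the continuous crossed homomorphisms $\Pi\to N$ are the elements of $\mathrm{Hom}_\Pi(I,N)=\mathrm{Hom}_\Lambda(Y,N)$. The principal ones are those which factor through $Y\to\Lambda$. Therefore the complex
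$$N\xrightarrow{\ B^{tr}\ }N^{a+1}\xrightarrow{\ A^{tr}\ }N^a,\tag{3.2.2}$$
placed in degrees $0,1,2$, computes $H^0(\Pi,N)$ and $H^1(\Pi,N)$.

**Proposition 3.3** *Let $A'$ be obtained from $A$ by deleting the row belonging to $y_0$. Then $f=\det(A')$ is a unit multiple of $h$ in $\Lambda$.*

**Proof**

By (3.2.1), the module $\mathrm{coker}(A')=Y/\Lambda y_0$ contains $\mathfrak X$. The quotient is the augmentation ideal of $\mathbf Z_l[\Delta]$, on which $T$ acts as zero. So $\mathrm{coker}(\chi(A'))$ is finitely generated over $\mathbf Z_l$, and its characteristic polynomial is $P_\chi$ if $\chi=1$ and $TP_\chi$ otherwise. Its characteristic ideal is generated by $\det\chi(A')=\chi(f)$. By (c) and (d), $\chi(f)$ and $\chi(h)$ differ by a unit for every $\chi$.

It follows that $f$ and $h$ generate the same ideal of $\Lambda[1/l]$, this ring being a product of rings $\mathbf Z_l[\chi][[T]][1/l]$. Also, by (c), $f$ and $h$ are non-zero in every residue field of the Artinian ring $\mathbf F_l[\Delta]((T))$. They are therefore units there, and non-zero-divisors in its subring $\Lambda/l\Lambda$.

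Write $l^eh=fx$ with $x\in\Lambda$ and $e\geq0$ minimal. If $e>0$ then $l$ divides $x$, which contradicts minimality. So $f$ divides $h$, and symmetrically $h$ divides $f$. As both are non-zero-divisors in $\Lambda$, their ratio is a unit. □

**3.4** *Proof of Theorem 1.3*

Let $\pi:\Lambda\to R$ be the continuous ring homomorphism which sends $g\in\mathcal G$ to $\kappa^n(g)\,\bar g^{-1}$, where $\bar g$ is the image of $g$ in $G$. Regard $N=Q/R$ as a $\Lambda$-module through $\pi$. It is the $\Pi$-module induced from $\mathbf Q_l/\mathbf Z_l(n)$ over $L$, so Shapiro's lemma gives $R$-isomorphisms $H^i\cong H^i(\Pi,N)$ for $i=0,1$.

Since $\kappa^n(\gamma)$ is not a root of unity, $\pi(T)$ lies in $Q^*$. By (b), $\pi(h)=\pi(T)\Theta$. Put
$$\alpha=\pi(A),\qquad\beta=\pi(B),\qquad\eta=(\pi(T)^{-1},0,\dots,0)^{tr}.$$
Then $\beta\alpha=0$ and $\beta\eta=1$. By Proposition 3.3,
$$\det(\eta\ \ \alpha)=\pi(T)^{-1}\pi(f)\in R^*\cdot\Theta .$$
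Lemma 2.6 now gives
$$I_a(\alpha)=\Theta\cdot I_1(\beta).$$

It remains to identify these two ideals. By (3.2.2), $H^0$ is the submodule of $N\cong R^\vee$ killed by $I_1(\beta)$. This is $(R/I_1(\beta))^\vee$, so $\mathrm{ann}(H^0)=I_1(\beta)$.

Since $(\eta\ \ \alpha)$ is invertible over $Q$, the complex
$$0\to Q\xrightarrow{\ \beta^{tr}\ }Q^{a+1}\xrightarrow{\ \alpha^{tr}\ }Q^a\to0$$
is exact. The connecting homomorphism for $0\to R\to Q\to N\to0$ therefore identifies $H^1$, the middle cohomology of (3.2.2), with $\mathrm{coker}(\alpha^{tr}:R^{a+1}\to R^a)$. Thus $\mathrm{Fit}(H^1)=I_a(\alpha)$.

This proves the equality in Theorem 1.3. The two inclusions are (2.3.1). □

**Remark 3.5** Our $\Theta$ is the truncated element of ([20] Remark 1.4(iv)). The wording of ([20] §1.1 and §4.2) suggests primitive L-functions instead, but with those ([20] Theorem 1.6) would be false.

To see this take $l=3$, $m=1$, $s=2$ and $n=2$, so that $|G|=9$ and $R$ is local. Let $\sigma_2\in G$ be induced by squaring the $27$th roots of unity. The element $t=\sigma_2-4$ annihilates $H^0$, so $t\Theta\in R$. Its augmentation is $(1-4)(1-3)\zeta(-1)=-1/2$, so $t\Theta$ is a unit. Restoring the Euler factor at $3$ affects only the trivial character and multiplies $\Theta$ by $1-\frac16\sum_{g\in G}g$. The product of $t$ with the primitive element therefore does not even lie in $R$.
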